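\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{nparagraph}[theorem]{}

\def\k{\mathbf{k}}
\def\CC{\mathbb{C}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\fa{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fv{\mathfrak{v}}
\def\gl{\mathfrak{gl}}
\def\gr{\operatorname{gr}}
\def\ev{\operatorname{ev}}
\def\rmht{\operatorname{ht}}
\def\bas{\mathrm{bas}}
\def\hot{\mathbin{\hat\otimes}}

\begin{document}

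\title{Gelfand-Fuchs cohomology for flags of superfoliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix an algebraically closed field $\k$ of characteristic $0$, and write $\V_{m,n}$ for the Lie superalgebra of formal vector fields in $m$ even and $n$ odd variables. Its continuous cohomology was found by Gelfand and Fuchs \cite{GF} for $n=0$ and by Astashkevich and Fuchs \cite{AF} for $m\le n$. Pimenov \cite{P1,P2} completed the calculation by proving that for $m\ge n$
\begin{equation}\label{eq_pim}
H^\bullet(\V_{m,n},\k)\cong H^\bullet(\mathbb S^{2n}X_{2(m-n)},\k)
\end{equation}
as graded vector spaces. In this formula $\mathbb S$ is suspension and $X_d$ is the total space of the universal $GL(m,\CC)$-bundle over the $d$-skeleton of $BGL(m,\CC)$.

We extend this result to the vector fields that preserve a flag of superfoliations, or more generally a forest of them, with no restriction on the dimensions. We determine the cochain algebra itself up to quasi-isomorphism, and hence also the products in cohomology.

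Let $P$ be a finite partially ordered set. To each $i\in P$ attach a block of $m_i\ge0$ even and $n_i\ge0$ odd coordinates. Let $\V_P$ be the Lie superalgebra of formal vector fields whose components along the block $i$ depend only on the blocks $j\le i$. This is the super version of the symmetry algebra of a multifoliate structure \cite{KS}. A point gives $\V_{m,n}$, and a chain gives the vector fields preserving a flag of superfoliations. We call $P$ a \emph{forest} if each set $\{j\mid j\le i\}$ is a chain.

The algebra $\V_P$ contains $\fk=\bigoplus_i\gl(m_i)\oplus\gl(n_i)$. The ring $R=S^\bullet(\fk^*)^\fk$ consists of polynomials in variables of degree $2$, symmetric in $x_{i,1},\dots,x_{i,m_i}$ and in $y_{i,1},\dots,y_{i,n_i}$ for each $i$. Put
$$
r_i=m_i-n_i,\qquad e_i=y_{i,1}\cdots y_{i,n_i},\qquad \psi_{i,l}=\sum_a x_{i,a}^l-\sum_b y_{i,b}^l\quad(l\ge1).
$$
For $D\subset P$ put $r_D=\sum_{i\in D}r_i$ and $e_D=\prod_{i\in D}e_i$. Let $I_D^N\subset R$ be the ideal generated by all products of the $\psi_{i,l}$, $i\in D$, of polynomial degree at least $N$. In particular $I^N_D=R$ for $N\le0$. Finally, let
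$$
J=\sum_D e_D\,I_D^{\,r_D+1},
$$
where $D$ runs over the non-empty lower sets of $P$ (subsets such that $j\le i\in D$ implies $j\in D$).

\begin{atheorem}\label{thm_A}
Let $P$ be a forest, with arbitrary dimensions $(m_i,n_i)$.
\begin{enumerate}[label=\alph*)]
\item The dg algebra of continuous cochains $C^\bullet(\V_P,\k)$ is quasi-isomorphic to the Koszul algebra $(R/J)\otimes\Lambda(u)$, where the differential takes the odd variables $u$ to a set of free homogeneous generators of $R$. In particular, there is an isomorphism of rings
$$
H^\bullet(\V_P,\k)\cong\operatorname{Tor}^R(R/J,\k).
$$
\item The Chern--Weil map induces an isomorphism $R/J\cong H^\bullet(\V_P,\fk;\k)$.
\item There is an isomorphism of rings $H^\bullet(\V_P,\k)\cong H^\bullet(X_P,\k)$. Here $X_P$ is the restriction of the universal $\prod_iGL(m_i,\CC)\times GL(n_i,\CC)$-bundle to the union of cells described in \ref{par_space}.
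\end{enumerate}
If $P$ is not a forest, then {\rm(b)} fails for some choice of dimensions.
\end{atheorem}

When $P$ is a point we get a new proof of \eqref{eq_pim}, and of the theorem of Astashkevich and Fuchs. The study of purely even flags goes back to Feigin \cite{Fe}, and their cohomology was computed by Khoroshkin \cite{Kh2}. In that case $J$ is the ideal of Bott relations \cite{Bo2}. Part (b) shows what the Bott vanishing theorem becomes in the presence of odd variables: the codimension is replaced by the difference $m-n$, and each relation is multiplied by the Euler class of the odd normal bundle. The Betti numbers of $\V_P$ are those of a minimal free resolution of $R/J$; we do not give a closed formula for them in general.

\begin{nparagraph}
Theorem \ref{thm_A} follows from two results on the Weil algebra $\W(\fa)$ of a Lie superalgebra $\fa$. This algebra is filtered by the powers $F^p$ of the curvature ideal, and $\W(\fa)/F^1=C^\bullet(\fa,\k)$. For a single block of dimension $(m,n)$ we write $R_{m,n}$, $I^N$, $e$ and $\psi_l$ for the objects defined above.

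\begin{atheorem}\label{thm_B}
The $\gl(m)\oplus\gl(n)$-basic subalgebra of $\W(\gl(m,n))$ is equivalent, as a filtered dg algebra over $R_{m,n}$, to the ring $R_{m,n}$ filtered by the ideals $I^N$.
\end{atheorem}

The graded pieces of this Weil algebra compute the cohomology of $\gl(m,n)$ with coefficients in the modules $\Sigma^\lambda V\otimes\Sigma^\lambda V^*$, which is the main tool of \cite{P2}. Theorem \ref{thm_B} describes how these pieces fit together.

For the second result let $\cO$ be the algebra of formal power series in $m$ even and $n$ odd variables, and put $\V_{m,n}\wr\g=\V_{m,n}\ltimes(\cO\hot\g)$.

\begin{atheorem}\label{thm_C}
Let $m,n\ge0$, and let $\g$ be any linearly compact Lie superalgebra. The filtered dg algebra $\W(\V_{m,n}\wr\g)$ is equivalent to $\W(\gl(m,n)\oplus\g)$ filtered by the ideals $e\,F^{p+m-n}$, $p\ge1$. In particular,
$$
C^\bullet(\V_{m,n}\wr\g,\k)\simeq\W(\gl(m,n)\oplus\g)\big/e\,F^{m-n+1}.
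$$
\end{atheorem}

For $n=0$ and a Lie algebra $\g$ the last formula is due to Khoroshkin \cite{Kh1}. For $n=0$ and $\g=0$ the statement about the higher graded pieces is the main theorem of \cite{Kh2}.
\end{nparagraph}

\begin{nparagraph}[Outline of the paper]
Section \ref{sec_not} fixes conventions and states the results that we quote.

In section \ref{sec_gl} we prove theorem \ref{thm_B}. We map both algebras to a third one, built from differential forms on cubes. Along each edge of a cube one even line is cancelled against one odd line, by a superconnection in the sense of Quillen \cite{Q}.

Section \ref{sec_wr} contains the proof of theorem \ref{thm_C}, which uses no invariant theory. We regard the connection and the curvature of the Weil algebra as an odd and an even vector field. Where either of them is non-zero at the origin there is an explicit contracting homotopy. What remains is controlled by weights and by a Thom class. The idea of localizing at the zeros of a vector field is that of Bott's residue formula \cite{Bo1}.

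In section \ref{sec_P} we deduce theorem \ref{thm_A} by induction on $P$, work out some special cases, and show that the result does not extend beyond forests.
\end{nparagraph}

\section{Notations and recollections}\label{sec_not}

\begin{nparagraph}[Filtered algebras]\label{par_filt}
A dg algebra is a supercommutative superalgebra with an additional $\mathbb Z$-grading, called degree, and an odd differential of degree $1$. Signs are governed by parity alone. Thus a $1$-cochain dual to an odd vector is even. On cochains of $\V_P$ invariant under the diagonal matrices, and hence on cohomology, parity agrees with degree modulo $2$.

A \emph{filtered algebra} is a non-negatively graded dg algebra $A$ with a decreasing chain of dg ideals $F^pA$, where $F^pA=A$ for $p\le0$. We impose no condition on the products $F^pA\cdot F^qA$. An \emph{equivalence} is a morphism that is a quasi-isomorphism on each $F^p$. Algebras joined by a chain of equivalences are called equivalent. We filter tensor products by $F^p(A\otimes B)=\sum_{i+j=p}F^iA\otimes F^jB$. This preserves equivalences, because $(A\otimes B)/F^p$ is a finite extension of the complexes $\gr^iA\otimes\gr^jB$.

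Let $e\in A$ be an even cocycle which is not a zero divisor, and let $r\in\mathbb Z$. We write $A\langle e,r\rangle$ for the algebra $A$ with the new filtration
$$
F^p\big(A\langle e,r\rangle\big)=e\,F^{p+r}A,\qquad p\ge1.
$$
This operation preserves the equivalences that respect the chosen cocycles.
\end{nparagraph}

\begin{nparagraph}[Weil algebras]
Let $\fa$ be a linearly compact Lie superalgebra with continuous dual $\fa^*$. The Weil algebra $\W(\fa)$ is freely generated by the coordinates of an odd element $\omega$ of degree $1$ and of an even element $\Phi$ of degree $2$. Both lie in $\W(\fa)\hot\fa=\operatorname{Hom}(\fa^*,\W(\fa))$, and
$$
d\omega=\Phi-\tfrac12[\omega,\omega],\qquad d\Phi=-[\omega,\Phi].
$$
The coordinates of $\omega$ and $d\omega$ are also free generators. Hence $H^\bullet(\W(\fa))=\k$, and any odd element of $A\hot\fa$ defines a map of differential superalgebras $\W(\fa)\to A$. The ideal $F^p$ is spanned by the monomials of degree at least $p$ in $\Phi$, so that
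$$
\gr^p\W(\fa)=C^\bullet(\fa,S^p\fa^*)[-2p].
$$
An even element $x\in\fa$ defines a contraction $\iota_x$, with $\iota_x\omega=x$ and $\iota_x\Phi=0$.
\end{nparagraph}

\begin{nparagraph}[Equivariant cohomology]\label{par_eq}
Let $\fs$ be a reductive Lie algebra with Cartan subalgebra $\ft$, and put $R_\fs=S^\bullet(\fs^*)^\fs$. An \emph{$\fs$-algebra} is a non-negatively graded dg algebra $A$ with contractions $\iota_x$, $x\in\fs$, satisfying Cartan's relations, such that the operators $[d,\iota_x]$ make $A$ a sum of finite-dimensional simple modules. The basic subalgebra $A_\bas$ is the joint kernel of all $\iota_x$ and $[d,\iota_x]$. We write $H_\fs(A)$ for the cohomology of the Cartan model $(S^\bullet\fs^*\otimes A)^\fs$. We use the following classical facts \cite{GHV,GS}.
\begin{enumerate}[label=(\roman*)]
\item There is a convergent spectral sequence $R_\fs\otimes H^\bullet(A)\Rightarrow H_\fs(A)$. Consequently $H_\fs$ takes quasi-isomorphisms to isomorphisms. Since $S^\bullet\ft^*$ is free over $R_\fs$, it also follows that $H_\ft(A)=S^\bullet\ft^*\otimes_{R_\fs}H_\fs(A)$.
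\item (Cartan.) Suppose that $A$ has a connection, that is, a morphism of $\fs$-algebras $\W(\fs)\to A$. Then $H_\fs(A)=H^\bullet(A_\bas)$, and $R_\fs$ acts through the Chern--Weil map $R_\fs=\W(\fs)_\bas\to A_\bas$.
\item (Chevalley.) If $A$ has a connection, there is a quasi-isomorphism of dg algebras $A_\bas\otimes\Lambda(u)\to A$, where the $du$ are the Chern--Weil forms of free generators of $R_\fs$.
\end{enumerate}
\end{nparagraph}

\begin{nparagraph}[Lie superalgebra $\gl(m,n)$]
Let $V$ be the standard representation. The component of $\omega$ in the even part $\fk=\gl(m)\oplus\gl(n)$ is a connection on $\W(\gl(m,n))$, and we use it to regard elements of $R_{m,n}$ as basic cocycles. Thus $e=\det(d\omega''+\frac12[\omega'',\omega''])$, where $\omega''$ is the $\gl(n)$-block of $\omega$, and $e=1$ if $n=0$. The element $e$ is non-zero modulo the odd generators. Hence it is not a zero divisor in $\W(\gl(m,n))\otimes A$, for any $A$.

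For $m,n\ge1$ let $\Delta\colon R_{m,n}\to R_{m-1,n-1}[t]$ be the substitution $x_m=y_n=t$. The ring of supersymmetric polynomials $\Lambda_{m,n}$ consists of those $g$ for which $\Delta g$ does not depend on $t$. If $mn=0$ we put $\Lambda_{m,n}=R_{m,n}$.
\end{nparagraph}

\begin{theorem}\label{thm_known}
The following statements hold.
\begin{enumerate}[label=\alph*)]
\item \cite{St} The algebra $\Lambda_{m,n}$ is generated by the power sums $\psi_l$.
\item \cite{BR} We have $S^p(\gl(m,n)^*)\cong\bigoplus_{|\lambda|=p}\operatorname{End}(\Sigma^\lambda V)$, and each Schur functor $\Sigma^\lambda V$ is simple or zero.
\item \cite{Br} If $L$ is a finite-dimensional simple $\gl(m,n)$-module with integral weights, then $H^i(\gl(m,n),\fk;\operatorname{End}L)=0$ for odd $i$.
\end{enumerate}
\end{theorem}

Part (c) is obtained as follows. By \cite[\S2.5]{BKN} the relative cohomology is $\operatorname{Ext}^i(L,L)$ in the category of finite-dimensional modules semisimple over $\fk$. By \cite[Corollary 4.52]{Br} its Poincar\'e series is a sum of squares of Kazhdan--Lusztig polynomials, and the exponents in each of these polynomials have a single parity \cite[\S3]{Br}. The complexes to which we apply (c) are defined over $\mathbb Q$, so the choice of $\k$ does not matter.

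\section{Weil algebra of $\gl(m,n)$}\label{sec_gl}

In this section $R=R_{m,n}$, and $\cB$ is the $\fk$-basic subalgebra of $\W(\gl(m,n))$.

\begin{nparagraph}
Let $\Omega$ be a non-negatively graded complex with a chain map $\ev\colon\Omega\to\k[t]$, where $\deg t=2$. Put $\Gamma^j\Omega=(\Omega^{\otimes j})^{S_j}$. Define $\cP(\Omega)$ to be the complex of sequences
$$
g_j\in R_{m-j,n-j}\otimes\Gamma^j\Omega,\qquad 0\le j\le\min(m,n),
$$
such that for $j\ge1$
\begin{equation}\label{eq_glue}
\ev(g_j)=\Delta(g_{j-1})\quad\text{in}\quad R_{m-j,n-j}\otimes\k[t]\otimes\Gamma^{j-1}\Omega.
\end{equation}
On the left $\ev$ is applied to one of the $j$ tensor factors. For example, if $\ev$ is the identity of $\k[t]$, then $g_j=\Delta^jg_0$ and $\cP(\k[t])=R$.
\end{nparagraph}

\begin{lemma}\label{lem_free}
There are graded quotient spaces $Q_j$ of $R_{m-j,n-j}$, independent of $\Omega$, such that the projection $\cP(\Omega)\to\bigoplus_jQ_j\otimes\Gamma^j\Omega$ is an isomorphism of complexes.
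\end{lemma}

\begin{proof}
Identify the sum $M=\bigoplus_{m',n'}R^*_{m',n'}$ of graded duals with the polynomial ring $\k[a_0,a_1,\dots;b_0,b_1,\dots]$. Here $a_{i_1}\cdots a_{i_{m'}}b_{j_1}\cdots b_{j_{n'}}$ is the functional that extracts the coefficient of $x_1^{i_1}\cdots x_{m'}^{i_{m'}}y_1^{j_1}\cdots y_{n'}^{j_{n'}}$. The transpose of the $t^i$-coefficient of $\Delta$ is multiplication by
$$
z_i=a_0b_i+a_1b_{i-1}+\dots+a_ib_0.
$$
The elements $z_0,\dots,z_l$ are the equations of the $l$-jets of the curve $ab=0$ (compare \cite{GSm}). Their zero set is the union of the subspaces $a_0=\dots=a_{i-1}=b_0=\dots=b_{l-i}=0$ for $0\le i\le l+1$. It has codimension $l+1$, so the $z_i$ form a regular sequence. Therefore $M$ is free over $\k[z_0,z_1,\dots]$, with a basis homogeneous in $m'$, $n'$ and the degree. Let $Q_j$ be dual to the span of the basis vectors that lie in $R^*_{m-j,n-j}$.

Let $z_i$ act on $\bigoplus_j\Gamma^j\Omega$ by applying the $t^i$-coefficient of $\ev$ to one tensor factor. A homogeneous sequence $(g_j)$ defines a linear map $M\to\bigoplus_j\Gamma^j\Omega$, which takes $R^*_{m-j,n-j}$ to $\Gamma^j\Omega$ and kills the other summands. Condition \eqref{eq_glue} says exactly that this map commutes with all $z_i$. Such a map is freely determined by its values on the basis.
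\end{proof}

\begin{nparagraph}
From now on let $\Omega=\k[t,s,ds]$, where $\deg s=0$ and $dt=0$, and let $\ev$ be the substitution $s=ds=0$. Let $\Omega_1=(1-s,ds)\subset\k[s,ds]$ be the acyclic ideal of forms vanishing at $s=1$, and put
$$
F^N\Omega=t^N\k[t]\otimes\Omega_1,\qquad N\ge1.
$$
Filter each $R_{m-j,n-j}$ by polynomial degree. The tensor product filtrations then make $\cP=\cP(\Omega)$ a filtered algebra. It contains $R=\cP(\k[t])$.
\end{nparagraph}

\begin{lemma}\label{lem_P}
The inclusion $(R,I^\bullet)\to(\cP,F^\bullet)$ is an equivalence.
\end{lemma}

\begin{proof}
The components of a supersymmetric polynomial do not involve $t$. So if it has polynomial degree $N$, it lies in $F^N\cP$. Hence $I^N\subset F^N\cP$.

The filtration of $\Omega$ is split by a grading of the vector space $\Omega$: put $t^i\Omega_1$ in level $i$ for $i\ge1$, and $\k[s,ds]\oplus st\,\k[t]$ in level $0$. The map $\ev$ takes level $i$ to $\k t^i$, so the equations \eqref{eq_glue} are homogeneous. It follows that the isomorphism of lemma \ref{lem_free} is an isomorphism of filtered complexes, and that $\gr\cP=\cP(\gr\Omega)$.

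We have $H^\bullet(\Omega)=\k[t]$ and $H^\bullet(F^N\Omega)=0$ for $N\ge1$. Therefore
$$
H^\bullet(F^N\cP)=\bigoplus_jQ_j^{\ge N}\otimes\Gamma^j\k[t]\ \subset\ \bigoplus_jQ_j\otimes\Gamma^j\k[t]=H^\bullet(\cP)=R,
$$
where the superscript refers to polynomial degree. Thus the spaces $H^\bullet(F^N\cP)$ form a filtration of $R$, finite in each degree, with quotients $H^\bullet(\gr^N\cP)$. By descending induction on $N$, it remains to show that $I^N\to H^\bullet(\gr^N\cP)$ is onto.

The subcomplex $\Omega'=\k\oplus st\,\k[t]$ of $\gr^0\Omega$ has zero differential and is quasi-isomorphic to $\gr\Omega$. So $H^\bullet(\gr\cP)=\cP(\Omega')$ by lemma \ref{lem_free}. The space $\Gamma^j\Omega'$ has a basis $\tilde m_\nu$, indexed by the partitions of length $\ell(\nu)\le j$. It is obtained from the monomial symmetric functions $m_\nu$ by replacing each positive power $t^i$ with $st^i$. Write $g_j=\sum_\nu g_{j,\nu}\otimes\tilde m_\nu$. Since $\ev(st^i)=0$, equation \eqref{eq_glue} becomes $g_{j,\nu}=\Delta g_{j-1,\nu}$ for $j>\ell(\nu)$. Hence
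$$
\cP(\Omega')=\bigoplus_{\ell(\nu)\le\min(m,n)}\Lambda_{m-\ell(\nu),\,n-\ell(\nu)}\cdot\tilde m_\nu.
$$
Let $g$ be a product of power sums $\psi_l$, of polynomial degree $N$. As $t^i\equiv st^i$ modulo $F^1\Omega$ for $i\ge1$, the image of $g\cdot m_\nu(y_1,\dots,y_n)\in I^N$ in $\gr^N\cP$ is $g\cdot\tilde m_\nu$. These elements span $H^\bullet(\gr^N\cP)$ by theorem \ref{thm_known}(a).
\end{proof}

\begin{lemma}\label{lem_rho}
There is a morphism of filtered $R$-algebras $\rho\colon\cB\to\cP$ whose component $\rho_0\colon\cB\to R$ is the restriction to $\fk$.
\end{lemma}

\begin{proof}
Put $\fk_j=\gl(m-j)\oplus\gl(n-j)$, and consider the block subalgebra $\fk_j\oplus\gl(1,1)^{\oplus j}$ of $\gl(m,n)$. Let $E_\pm$ be the odd matrix units of $\gl(1,1)$, so that $[E_+,E_-]=\mathrm{Id}$. Adjoin to $\Omega$ an odd variable $\eta$ with $d\eta=t$. The odd element
$$
\eta\,\mathrm{Id}+sE_+-tE_-\qquad\text{has curvature}\qquad(1-s)t\,\mathrm{Id}+ds\,E_+.
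$$
Take one copy of this element in each block $\gl(1,1)$, and the universal element in $\fk_j$. We get a map of differential superalgebras
$$
\W(\gl(m,n))\to\W(\fk_j)\otimes\Omega[\eta]^{\otimes j}.
$$
It commutes with the contractions by $\fk_j$ and by the $j$ matrices $\mathrm{Id}$, where the latter act on the target as $\partial/\partial\eta$. So it restricts to a map $\rho_j\colon\cB\to R_{m-j,n-j}\otimes\Omega^{\otimes j}$. The image is $S_j$-invariant, because $\cB$ is invariant under $GL(m)\times GL(n)$.

An element of $\cB$ is a sum of torus-invariant monomials in the entries of $\omega$ and $\Phi$. If such a monomial has non-zero image, then in each block it contains equally many $E_+$-entries and $E_-$-entries. The contribution of the block to the image is therefore
$$
\pm\,\eta^{\epsilon'}\,s^a\,t^{a+\epsilon}\,\big((1-s)t\big)^l\,(ds)^\epsilon,\qquad\epsilon,\epsilon'\in\{0,1\}.
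$$
It comes from $\epsilon'+2a+\epsilon$ entries of $\omega$ and $l+\epsilon$ entries of $\Phi$. It has the same degree as their product, and it lies in $F^{l+\epsilon}\Omega[\eta]$. Hence $\rho_j$ preserves degrees and filtrations.

The same count shows that, once we put $s=ds=0$ in a block, the term $-tE_-$ of that block can be dropped. What remains is the restriction from $\fk_{j-1}$ to $\fk_j\oplus\k\,\mathrm{Id}$, which acts on invariant polynomials as $\Delta$. This proves \eqref{eq_glue}. Finally, the $\fk$-component of our connection in each block is $\eta\,\mathrm{Id}$, with curvature $t\,\mathrm{Id}$. So $\rho_j(g)=\Delta^jg$ for $g\in R$.
\end{proof}

We can now prove theorem \ref{thm_B}, in the following form.

\begin{theorem}\label{thm_gl}
The morphisms $(\cB,F^\bullet)\to(\cP,F^\bullet)\leftarrow(R,I^\bullet)$ are equivalences of filtered $R$-algebras. The element $e$ is not a zero divisor in any of the three algebras.
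\end{theorem}

\begin{proof}
By \ref{par_eq}(i),(ii) we have $H^\bullet(\cB)=R$, so $\rho$ is a quasi-isomorphism. By theorem \ref{thm_known}(b),(c) the cohomology of
$$
\gr^p\cB=C^\bullet(\gl(m,n),\fk;S^p\gl(m,n)^*)[-2p]
$$
lies in even degrees. The filtration is finite in each degree, so the same is true of $F^N\cB$ and $\cB/F^N$. Hence $H^\bullet(F^N\cB)\to R$ is injective. It follows that $\rho$ embeds $H^\bullet(F^N\cB)$ as an $R$-submodule of $H^\bullet(F^N\cP)=I^N$.

The identification $H^\bullet(\cP)=R$ is given by $(g_j)\mapsto g_0$. The supertrace $\operatorname{str}\Phi^l$ is a cocycle in $F^l\cB$, and $\rho_0(\operatorname{str}\Phi^l)=\psi_l$. Taking products of supertraces, we see that the submodule contains all the generators of $I^N$. So $\rho$ is an equivalence.

The element $e$ acts on each component of $\cP$ as a non-zero polynomial in the variables $y$ and $t$. This gives the last assertion for $\cP$, and for $\cB$ and $R$ we know it already.
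\end{proof}

\section{Weil algebra of $\V_{m,n}\wr\g$}\label{sec_wr}

In this section $\fv=\V_{m,n}\wr\g$, $\W=\W(\fv)$ and $r=m-n$. The coordinates in $\cO$ are $x_1,\dots,x_m$ and $\xi_1,\dots,\xi_n$. The algebra $\fv$ is an $\cO$-module and acts on $\cO$ through $\V_{m,n}$, and
\begin{equation}\label{eq_leib}
[v,fw]=v(f)\,w+(-1)^{|v||f|}f\,[v,w],\qquad v,w\in\fv,\ f\in\cO.
\end{equation}

\begin{nparagraph}[Gradings]\label{par_gr}
The Euler field gives a decomposition $\fv=\prod_{i\ge-1}\fv_i$, with $\fv_{-1}=V$ and $\fv_0=\gl(m,n)\oplus\g$. Write $\omega=\sum\omega_i$ and $\Phi=\sum\Phi_i$ accordingly. We say that the coordinates of $\omega_i$ and $\Phi_i$ have \emph{weight} $i$. A complex on which the contraction by the Euler field acts is acyclic in non-zero weights. We denote the part of weight zero by the subscript $(0)$.

Put $\theta=\omega_{-1}$. It has $m$ odd coordinates $\theta_a$ and $n$ even coordinates $\gamma_b$. The element $\Phi_{-1}$ has $m$ even coordinates $\phi_a$ and $n$ odd coordinates $\phi'_b$. A monomial has \emph{bidegree} $(q,p)$ if it has degree $q$ in $\theta$ and degree $p$ in $\Phi$. The part of $d$ that preserves $p$ is the differential $\delta$ given by
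$$
\delta\omega=-\tfrac12[\omega,\omega],\qquad\delta\Phi=-[\omega,\Phi].
$$
It is the sum of a component $\delta_0$ of bidegree $(0,0)$ and a component of bidegree $(1,0)$. The components of $d-\delta$ have bidegrees $(0,1)$ and $(-1,1)$. So besides the filtration $F^j=\{p\ge j\}$, the differential preserves the filtration
$$
G^j=\{p+q\ge j\}.
$$
\end{nparagraph}

The proof rests on the following two homotopies.

\begin{lemma}\label{lem_h}
\begin{enumerate}[label=\alph*)]
\item For each $b$ there is an odd derivation $h$ of $\W[\gamma_b^{-1}]$, preserving $p$, such that $[\delta,h]$ is multiplication by $p$.
\item For each $a$ there is an odd derivation $h$ of $\W[\phi_a^{-1}]$, of bidegree $(0,0)$, such that $L=[\delta,h]$ is diagonalizable, with eigenvalues in $\{p,p+1,\dots\}$ on the elements of degree $p$ in $\Phi$. This remains true after inverting any further variables $\gamma_b$ and $\phi_{a'}$.
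\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nabla=\delta+\omega$ act on $\W\hot\cO$ and on $\W\hot\fv$. We have $\nabla^2=0$ and $\nabla\Phi=0$. By \eqref{eq_leib}, $\nabla(f\Phi)=(\nabla f)\Phi$ for every function $f$.

(a) The even function $\nabla\xi_b=\omega(\xi_b)$ has constant term $\gamma_b$, so it is invertible over $\W[\gamma_b^{-1}]$. The odd function $\zeta=\xi_b/\nabla\xi_b$ satisfies $\nabla\zeta=1$. Put $h\omega=0$ and $h\Phi=\zeta\Phi$. Then $[\delta,h]\omega=0$ and $[\delta,h]\Phi=\nabla(\zeta\Phi)=\Phi$.

(b) Let $S$ be the algebra generated by $\phi_a^{-1}$ and the coordinates of $\Phi$. After a linear change of coordinates over $S$, the constant vector field $\Phi_{-1}$ becomes the derivative along an even coordinate. So it maps the homogeneous polynomials of degree $j+1$ over $S$ onto those of degree $j$. Solving order by order, we find an even function $f\in S\hot\cO$, of degree $-1$ in $\Phi$, such that
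$$
\Phi(f)=1,\qquad f(0)=0.
$$
Put $h\omega=f\Phi$ and $h\Phi=0$. Since $f(0)=0$ we have $h\theta=0$, so $h$ has bidegree $(0,0)$. Using \eqref{eq_leib} and $[\Phi,\Phi]=0$, we get
$$
L\Phi=-[f\Phi,\Phi]=\Phi(f)\Phi=\Phi,\qquad
L\omega=\delta(f\Phi)+[\omega,f\Phi]=(\nabla f)\Phi.
$$
The first formula gives $Lf=-f$. As $L$ commutes with $\delta$,
$$
L(\nabla f)=\nabla(Lf)+(L\omega)(f)=-\nabla f+(\nabla f)\Phi(f)=0.
$$
Hence $L^2\omega=L\omega$. Thus $\W[\phi_a^{-1}]$ is generated over $S$ by the coordinates of $\omega-L\omega$ and of $L\omega$. These have degree $0$ in $\Phi$, and they are eigenvectors of the derivation $L$ with eigenvalues $0$ and $1$ respectively. On $S$ the operator $L$ is multiplication by $p$. This proves the claim about eigenvalues.

Inverting $\phi_{a'}$ only enlarges $S$. The element $L\gamma_b$ is a multiple of the odd variable $\phi'_b$, so its square is zero. Inverting $\gamma_b$ is therefore the same as inverting $\gamma_b-L\gamma_b$, which has eigenvalue $0$.
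\end{proof}

\begin{nparagraph}[Cochains supported at $\gamma=0$]\label{par_E}
We need a multiplicative model for local cohomology along $\gamma_1=\dots=\gamma_n=0$. Take variables $s_1,\dots,s_n$ of degree $0$, with de Rham differential $d_s$. The elements $s_b$ and $ds_b$ have weight $0$ and bidegree $(0,0)$. Let $\cK_b\subset\k[\gamma_b^{\pm1},s_b,ds_b]$ be the algebra of forms whose restriction to $s_b=0$ lies in $\k[\gamma_b]$. Let $\cZ_b\subset\cK_b$ be the ideal of forms whose restriction to $s_b=1$ is zero. Then
\begin{equation}\label{eq_K}
H^\bullet(\cK_b,d_s)=\k[\gamma_b],\qquad
H^\bullet(\cZ_b,d_s)=\big(\k[\gamma_b^{\pm1}]/\k[\gamma_b]\big)ds_b,\qquad
\cK_b/\cZ_b=\k[\gamma_b^{\pm1}].
\end{equation}
Put
$$
\cE=\W\otimes_{\k[\gamma]}(\cK_1\otimes\dots\otimes\cK_n),\qquad
\cZ=\W\otimes_{\k[\gamma]}(\cZ_1\otimes\dots\otimes\cZ_n).
$$
For $n=0$ both are equal to $\W$. In general they are cut out of $\W[\gamma_1^{-1},\dots,\gamma_n^{-1}][s,ds]$ by conditions at $s_b=0$ and $s_b=1$, and every derivation of $\W$ preserves these conditions. So $\cE$ is a dg algebra with differential $d+d_s$, and $\cZ$ is a dg ideal. Both carry the contractions, the bigrading (now with $q\in\mathbb Z$), and the filtrations $F$ and $G$.

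A monomial of weight zero has $p+q\ge0$, since only $\theta$ and $\Phi_{-1}$ have negative weight. It also has $p\ge0$, and its degree is at least $2p+q$. This has two consequences.
\begin{itemize}
\item The algebra $\cE_{(0)}$ is non-negatively graded, and $G^j\cZ_{(0)}$ is an ideal in it.
\item Only finitely many bidegrees occur in each degree of $\cE_{(0)}$. Filtering by $2p+q$, we see that a bigraded subquotient complex of $\cE_{(0)}$ is acyclic if it is acyclic for $\delta_0+d_s$. Filtering by $p$, we get the same with $\delta+d_s$.
\end{itemize}
\end{nparagraph}

\begin{lemma}\label{lem_van}
\begin{enumerate}[label=\alph*)]
\item The complex $F^p(\cE/\W)_{(0)}$ is acyclic for all $p$.
\item The complex $F^p(\cE/\cZ)_{(0)}$ is acyclic for $p\ge1$.
\item The complex $(\cZ^{q,p},\delta_0+d_s)$ is acyclic if $q>r$.
\item The complex $(\cZ^{q,p},\delta_0+d_s)$ is acyclic if $q<r$ and $p\ge1$.
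\end{enumerate}
\end{lemma}

\begin{proof}
The degree in the variables $ds_b$ is bounded, so we may take cohomology with respect to $d_s$ first. Then (a) follows from \eqref{eq_K}.

For (b), filter $\cE/\cZ$ by replacing the factors $\cK_b$ with $\cZ_b$ one at a time. In the $b$-th quotient the factor $\cK_b$ becomes $\k[\gamma_b^{\pm1}]$. So the derivation $h$ of lemma \ref{lem_h}(a) acts on this quotient, and $[\delta+d_s,h]$ is multiplication by the degree in $\Phi$.

By \eqref{eq_K}, the $d_s$-cohomology of $\cZ$ is $T\,ds_1\cdots ds_n$, where
$$
T=\W\otimes_{\k[\gamma]}\bigotimes_b\big(\k[\gamma_b^{\pm1}]/\k[\gamma_b]\big).
$$
In a monomial of $T$ each $\gamma_b$ has exponent at most $-1$, and each $\theta_a$ has exponent at most $1$. Hence $q\le m-n$, which proves (c).

For (d), note that $T$ is free over $\k[\phi_1,\dots,\phi_m]$. So there is an exact \v Cech sequence
$$
0\to T\to\bigoplus_aT[\phi_a^{-1}]\to\dots\to T[\phi_1^{-1},\dots,\phi_m^{-1}]\to T'\to0,
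$$
compatible with bidegrees and with $\delta_0$. Here $T'$ is spanned by the monomials in which every $\gamma_b$ and every $\phi_a$ has negative exponent. (If $m=0$, then $T'=T$.)

Each summand of the middle terms has some $\phi_a$ inverted. On its part of bidegree $(q,p)$, the operator $[\delta_0,h]$, with $h$ as in lemma \ref{lem_h}(b), is the one induced by $L$ on a subquotient. So it is diagonalizable with eigenvalues at least $p\ge1$, and the middle terms are acyclic in bidegree $(q,p)$.

A monomial of $T'$ has degree at most $n-m=-r$ in $\Phi_{-1}$. Its weight is therefore at least $r-q>0$. So $T'$ is acyclic in bidegree $(q,p)$ as well, and hence so is $T$.
\end{proof}

\begin{nparagraph}[Thom class]\label{par_thom}
Let $\ft\subset\fv_0$ be the sum of the diagonal matrices and of any finite-dimensional even abelian subalgebra of $\g$ acting diagonalizably on $\g^*$. From here on $d$ denotes the total differential of $\cE$. The element $\omega_0$ defines a morphism of $\ft$-algebras
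$$
\chi\colon\W(\fv_0)\to\W_{(0)}.
$$
Its curvature is $\Phi_0-[\theta,\omega_1]$, so $\chi(F^j)\subset G^j$.

Let $\eta_1,\dots,\eta_n$ be the diagonal entries of the $\gl(n)$-block of $\omega_0$. Since $d\theta=\Phi_{-1}-[\omega_0,\theta]$, the element $\alpha_b=d\gamma_b/\gamma_b+\eta_b$ is $\ft$-basic. Note that $s_b\alpha_b\in\cE_{(0)}$, and put
$$
\tau_b=d\eta_b-d(s_b\alpha_b)=(1-s_b)\,d\eta_b+\alpha_b\,ds_b,\qquad\tau=\tau_1\cdots\tau_n.
$$
Then $\tau$ is a $\ft$-basic cocycle of degree $2n$ in $G^0\cZ_{(0)}$. In the $\ft$-basic subalgebra of $\cE_{(0)}$ it is cohomologous to $d\eta_1\cdots d\eta_n$. This product is in turn cohomologous to $\chi(e)$. Indeed, both come from $\W(\gl(n))$ and have the same restriction to the diagonal matrices, and this restriction is an isomorphism on $\ft$-basic cohomology by \ref{par_eq}(i),(ii). So there is a $\ft$-basic element $\sigma\in\cE_{(0)}$ with
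\begin{equation}\label{eq_sigma}
d\sigma=\tau-\chi(e).
\end{equation}
\end{nparagraph}

\begin{lemma}\label{lem_thom}
For every $j\in\mathbb Z$ the map $w\mapsto\tau\chi(w)$ is a quasi-isomorphism $F^j\W(\fv_0)[-2n]\to G^j\cZ_{(0)}$.
\end{lemma}

\begin{proof}
Using the free generators $\omega$ and $d\omega$, write $\W=\k[\theta,d\theta]\otimes\W(\fv_{\ge0})$ as a tensor product of dg algebras. The curvature of the second factor is $\Phi_{\ge0}-[\theta,\omega_{\ge1}]$. This curvature, $\theta$ and $d\theta$ are all homogeneous with $p+q=1$. Consequently
$$
G^j\cZ=\bigoplus_{i\in\mathbb Z}\cZ'_i\otimes F^{j-i}\W(\fv_{\ge0}),\qquad
\cZ'=\k[\theta,d\theta]\otimes_{\k[\gamma]}(\cZ_1\otimes\dots\otimes\cZ_n),
$$
where $\cZ'_i$ is the subcomplex of $\cZ'$ on which $p+q=i$.

The complex $\cZ'$ is the tensor product of the complexes $\k[\theta_a,d\theta_a]\simeq\k$ and $\cZ_b[d\gamma_b]$. By \eqref{eq_K}, the cohomology of $\cZ_b[d\gamma_b]$ is the line spanned by $(d\gamma_b/\gamma_b)\,ds_b$. So there is a quasi-isomorphism $\pi\colon\cZ'\to\k[-2n]$ which kills $\cZ'_i$ for $i\ne0$ and takes $\prod_b(d\gamma_b/\gamma_b)\,ds_b$ to $1$. It induces a quasi-isomorphism
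$$
\pi\otimes1\colon G^j\cZ\to F^j\W(\fv_{\ge0})[-2n].
$$
The weight zero part of the target is $F^j\W(\fv_0)[-2n]$. Every other term of $\tau$ contains some $\eta_b$ or $d\eta_b$, so its factor in $\cZ'$ has degree less than $2n$. Hence $(\pi\otimes1)(\tau\chi(w))=w$, and the lemma follows.
\end{proof}

The next statement is theorem \ref{thm_C}, together with the equivariance needed later.

\begin{theorem}\label{thm_wr}
The filtered algebras $\W(\V_{m,n}\wr\g)$ and $\big(\W(\gl(m,n))\otimes\W(\g)\big)\langle e,m-n\rangle$ are joined by a chain of equivalences of filtered $\ft$-algebras.
\end{theorem}

\begin{proof}
The inclusion $\W_{(0)}\to\W$ is an equivalence. So we work in weight zero and drop the subscript. For $p\ge1$ consider the inclusions
$$
F^p\W\ \subset\ F^p\cE\ \subset\ F^p\cE+G^{p+r}\cZ\ \supset\ G^{p+r}\cZ.
$$
We claim that all three are quasi-isomorphisms. For the first this is lemma \ref{lem_van}(a). The cokernel of the second consists of the pieces $\cZ^{q,p'}$ with $p'<p$ and $q+p'\ge p+r$. These have $q>r$, so lemma \ref{lem_van}(c) applies. The cokernel of the third is an extension of $F^p(\cE/\cZ)$ by the sum of the pieces $\cZ^{q,p'}$ with $p'\ge p$ and $q+p'<p+r$. These have $q<r$ and $p'\ge1$, so lemma \ref{lem_van}(b),(d) applies.

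The inclusion $\W\subset\cE$ is also a quasi-isomorphism. Thus $\W$ is equivalent to the algebra $\cE$ filtered by the ideals $G^{p+r}\cZ$, $p\ge1$. If $n=0$, then $\tau=e=1$ and lemma \ref{lem_thom} finishes the proof.

Let $n\ge1$. Adjoin to $\W(\fv_0)$ free basic generators $\bar\sigma$ and $\bar\tau$, of degrees $2n-1$ and $2n$, with $d\bar\sigma=\bar\tau-e$. The resulting algebra is $A=\W(\fv_0)\otimes\k[\bar\sigma,d\bar\sigma]$. Filter it by
$$
F^pA=\bar\tau\cdot\big(F^{p+r}\W(\fv_0)\otimes\k[\bar\sigma,d\bar\sigma]\big),\qquad p\ge1.
$$
Multiplication by $\bar\tau$ is a quasi-isomorphism $F^{p+r}\W(\fv_0)[-2n]\to F^pA$. There are morphisms of filtered $\ft$-algebras
$$
(\cE,G^{\bullet+r}\cZ)\longleftarrow A\longrightarrow\W(\fv_0)\langle e,r\rangle.
$$
The left one extends $\chi$ by $\bar\sigma\mapsto\sigma$ and $\bar\tau\mapsto\tau$, which is allowed by \eqref{eq_sigma}. The right one is given by $\bar\sigma\mapsto0$ and $\bar\tau\mapsto e$. All three algebras have cohomology $\k$. On $F^p$ with $p\ge1$, the left map is a quasi-isomorphism by lemma \ref{lem_thom}, and the right map is one because $e$ is not a zero divisor.
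\end{proof}

\section{Cohomology of $\V_P$}\label{sec_P}

We return to the notation of the introduction, and let $\ft\subset\fk$ be the diagonal matrices. Except in proposition \ref{prop_sharp}, $P$ is a forest.

\begin{nparagraph}\label{par_AP}
Suppose that for each $i\in P$ we are given a filtered algebra $A_i$ with an even cocycle $e_i$ which is not a zero divisor. Let $A_P$ be the algebra $\bigotimes_iA_i$ with the filtration
$$
F^pA_P=\sum_De_D\,F^{p+r_D}\Big(\bigotimes_{i\in D}A_i\Big)\otimes\bigotimes_{i\notin D}A_i.
$$
The sum is over all lower sets. The empty set contributes the whole algebra if $p\le0$, and zero otherwise. It follows directly from the definition that
\begin{equation}\label{eq_rec}
A_{P'\sqcup P''}=A_{P'}\otimes A_{P''},\qquad
A_P=(A_o\otimes A_{P\setminus o})\langle e_o,r_o\rangle\ \text{ if $P$ has a least element $o$}.
\end{equation}
Every forest is built from the empty one by these two operations. So by \ref{par_filt}, equivalences of the $A_i$ that respect the $e_i$ induce an equivalence of the algebras $A_P$.

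We apply this construction to the Weil algebras $\W(\gl(m_i,n_i))$, to their basic subalgebras, and to the rings $(R_{m_i,n_i},I^\bullet)$. Call the results $\W_P$, $\cB_P$ and $R_P$. Note that $R_P=R$ and $F^1R_P=J$.
\end{nparagraph}

\begin{theorem}\label{thm_main}
The dg algebra $C^\bullet(\V_P,\k)$ is quasi-isomorphic to $(R/J)\otimes\Lambda(u)$. The Chern--Weil map $R\to H^\bullet(\V_P,\fk;\k)$ is surjective with kernel $J$.
\end{theorem}

\begin{proof}
We have $\V_{P'\sqcup P''}=\V_{P'}\oplus\V_{P''}$, and $\V_P=\V_{m_o,n_o}\wr\V_{P\setminus o}$ if $o$ is the least element of $P$. By theorem \ref{thm_wr}, \eqref{eq_rec} and induction, $\W(\V_P)$ is equivalent to $\W_P$ as a filtered $\ft$-algebra. Hence there is a chain of quasi-isomorphisms of $\ft$-algebras
\begin{equation}\label{eq_model}
C^\bullet(\V_P,\k)\simeq\W_P/F^1.
\end{equation}

Each $\W(\gl(m_i,n_i))$ is the tensor product of the exterior algebra on the coordinates of its connection and of the joint kernel of the contractions. The ideals $e_iF^N$ decompose in the same way, and taking $\fk$-invariants is exact. So the $\fk$-basic subalgebra of $\W_P/F^1$ is $\cB_P/F^1$. By theorem \ref{thm_gl} and \ref{par_AP}, this is quasi-isomorphic to $R/J$ as a dg algebra over $R$. Forming the Koszul complex preserves such quasi-isomorphisms. The first assertion now follows from \ref{par_eq}(iii).

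Next apply $H_\ft$ to \eqref{eq_model}. By \ref{par_eq}(i),(ii) we get an isomorphism of $S^\bullet\ft^*$-algebras
$$
S^\bullet\ft^*\otimes_RH^\bullet(\V_P,\fk;\k)\cong S^\bullet\ft^*\otimes_RR/J.
$$
Since $S^\bullet\ft^*$ is faithfully flat over $R$, this gives the second assertion.
\end{proof}

\begin{nparagraph}[The space $X_P$]\label{par_space}
First consider one block of dimension $(m,n)$. For large $l$ let $H=\CC^{2l}$, with its standard flag $H_1\subset\dots\subset H_{2l}$. Let $B$ be the smooth projective variety of pairs of subspaces
$$
H_l\subset U\subset H,\qquad L\subset U\oplus\CC,
$$
such that $E=U/H_l$ has dimension $m$ and $E'=(U\oplus\CC)/L$ has dimension $n$. It is a Grassmann bundle over a Grassmannian. The Chern classes of $E$ and $E'$ define a surjection $R_{m,n}\to H^\bullet(B)$, which is bijective in a range of degrees that grows with $l$.

Define the height of a point of $B$ as follows. If $L\subset U$, put $\rmht=-\infty$. Otherwise $L\cap U$ is a point of the Grassmannian $\mathrm{Gr}=\mathrm{Gr}(l+m-n,H)$, and $\rmht$ is the complex dimension of the Schubert cell containing it.

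Now take one such variety $B_i$ for each $i\in P$, and put
$$
Y^{(l)}=\Big\{(b_i)\in\prod_iB_i\ \Big|\ \sum_{i\in D}\rmht(b_i)\le r_D\ \text{ for all non-empty lower sets }D\Big\}.
$$
This is a closed subvariety. Let $X^{(l)}\to Y^{(l)}$ be the bundle of frames of all the $E_i$ and $E'_i$. To pass from $l$ to $l+1$, add one new basis vector at each end of the flag, and add the first of them to $U$ and $L$. This preserves heights. We put $X_P=\bigcup_lX^{(l)}$.
\end{nparagraph}

\begin{theorem}
The rings $H^\bullet(\V_P,\k)$ and $H^\bullet(X_P,\k)$ are isomorphic.
\end{theorem}

\begin{proof}
We start with one block. The subvarieties $\{L\subset U\}$ and $B'=\{L\supset\CC\}$ of $B$ are Schubert varieties of two-step flags in $H$. (The first is empty if $n=0$.) The open set $\{L\not\subset U\}$ is a vector bundle of rank $n$ over $B'$. So $B$ has a paving by affine cells, on each of which the height is constant. The locally closed unions of cells used below therefore have compactly supported cohomology in even degrees only, and their long exact sequences break into short ones.

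For $N\ge0$ we claim that
\begin{equation}\label{eq_cells}
H^\bullet_c(B'\cap\{\rmht\ge N\})=I^NH^\bullet(B'),\qquad
H^\bullet_c(\{\rmht\ge N\})=e\,I^NH^\bullet(B).
\end{equation}
Under the map $B'\to\mathrm{Gr}$, the tautological bundle pulls back to $E-E'$ plus a trivial bundle, in $K$-theory. So the image of $H^{2N}(\mathrm{Gr})$ is spanned by the products of the $\psi_j$ of polynomial degree $N$. These classes vanish on $B'\cap\{\rmht<N\}$, which gives the inclusion $\supset$ in the first formula.

The map $B'\to\mathrm{Gr}$ is equivariant for the Borel subgroup, so it is trivial over each Schubert cell. Its fibre over $L_0$ is the Grassmannian of subspaces $U\supset L_0+H_l$, or is empty. The cohomology of this fibre is generated by the Chern classes of $E$. By the K\"unneth formula, $I^NH^\bullet(B')$ maps onto $H_c^\bullet(B'\cap\{\rmht=N\})$. Descending induction on $N$ proves the first formula. The second follows by the Thom isomorphism, since $B'$ is the transversal zero locus of the section of $E'$ given by $1\in\CC$.

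The complement of $Y^{(l)}$ is the union of the open sets $\{\rmht(b_i)\ge N_i\text{ for all }i\in D\}$, where $N_i\ge0$ and $\sum_{i\in D}N_i>r_D$. By \eqref{eq_cells} and the Mayer--Vietoris sequence,
$$
H^\bullet(Y^{(l)})=H^\bullet\Big(\prod_iB_i\Big)\Big/J\,H^\bullet\Big(\prod_iB_i\Big).
$$
In particular $H^j(Y^{(l)})$ is pure of weight $j$ for all $j$. A complex variety with this property is formal \cite[\S8]{CH}. Hence the principal bundle $X^{(l)}$ has the model $H^\bullet(Y^{(l)})\otimes\Lambda(u)$.

This model agrees with $(R/J)\otimes\Lambda(u)$ in a range of degrees that grows with $l$. In such a range the cohomology of $Y^{(l)}$, and hence that of $X^{(l)}$, is stable. Since $\operatorname{Tor}^R(R/J,\k)$ is finite-dimensional, the result follows from theorem \ref{thm_main} by taking $l$ large.
\end{proof}

\begin{nparagraph}[Cohomology of $\V_{m,n}$]
Let $P$ be a point, so that $J=eI^{r+1}$ with $r=m-n$. Let $K=R\otimes\Lambda(u)$ be the Koszul resolution of $\k$. If $m<n$, then $J=(e)$ and $e$ is one of the free generators of $R$. So we obtain the cohomology of the sphere $S^{2n-1}$, as in \cite{AF}.

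Let $m\ge n$. Define $c_j$ and $f_j$ by
$$
\sum_jf_jz^j=\prod_b(1+y_bz),\qquad\sum_jc_jz^j=\prod_a(1+x_az)\Big/\prod_b(1+y_bz).
$$
Then $R=\k[c_1,\dots,c_m,f_1,\dots,f_n]$, and the $c_j$ generate the same graded algebra as the $\psi_j$. For $j>m$ we have $c_j=-\sum_{i=1}^nf_ic_{j-i}$, so $c_j\in(c_{r+1},\dots,c_m)$ by induction. Thus $I^{r+1}$ is generated by the monomials in $c_1,\dots,c_m$ of polynomial degree greater than $r$. After cancelling the variables $f_j$, the complex $K/I^{r+1}K$ becomes the standard model of $X_{2r}$. Passing to reduced cohomology, we find
$$
\tilde H^i(\V_{m,n},\k)\cong H^{i+1}(eI^{r+1}K)\cong H^{i+1-2n}(I^{r+1}K)\cong\tilde H^{i-2n}(X_{2r},\k).
$$
This is \eqref{eq_pim}.
\end{nparagraph}

\begin{nparagraph}[Products]
Suppose that $P$ has a least element $o$, and that $n_o>0$. Then $J=e_oJ'$ for an ideal $J'$. Choose the generators of $K=R\otimes\Lambda(u)$ so that $du_o=e_o$ for one of them. Let $z$ run over cocycles representing a basis of $H^\bullet(J'K)$. By the long exact sequence, the elements $u_oz$ represent a basis of the reduced cohomology of $K/JK$. Their pairwise products are zero. Hence $C^\bullet(\V_P,\k)$ is formal and is a model for a wedge of spheres. This applies in particular to $\V_{m,n}$ with $n>0$.

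For other flags there are non-trivial products. Take the chain $1<2$ with dimensions $(m,0)$ and $(0,n)$, where $n>m\ge1$. Then $J=I_{\{1\}}^{m+1}+(e_2)$, and so
$$
H^\bullet(\V_P,\k)\cong H^\bullet(\V_{m,0},\k)\otimes H^\bullet(S^{2n-1},\k)
$$
as rings.
\end{nparagraph}

It remains to prove the last assertion of theorem \ref{thm_A}.

\begin{proposition}\label{prop_sharp}
If $P$ is not a forest, then for some choice of dimensions the Chern--Weil map $R\to H^\bullet(\V_P,\fk;\k)$ is not surjective.
\end{proposition}

\begin{proof}
Choose two incomparable elements of $P$ that lie below a third. Give these three elements the dimensions $(2,0)$, $(2,0)$ and $(0,2)$, and give all others the dimension $(0,0)$. Then $\V_P=\fa(\g)$, where
$$
\fa(\g)=(\V_{2,0}\oplus\V_{2,0})\ltimes\big(\k[[x_1,x_2,x_1',x_2']]\otimes\g\big),\qquad\g=\V_{0,2}\cong\mathfrak{sl}(2,1).
$$
The algebra $\g$ has an even invariant form $\langle\,,\rangle$, which is non-degenerate on the two-dimensional diagonal subalgebra $\h$.

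In the cochain algebra, let $\theta$ and $\theta'$ be the constant terms of the two vector field components of $\omega$, and let $A$ be its $\g$-valued component. Put $a=\theta(A)(0)$ and $b=\theta'(A)(0)$. The equation $d\omega=-\frac12[\omega,\omega]$ gives
$$
da+[A(0),a]=\theta\theta'(A)(0),\qquad db+[A(0),b]=\theta'\theta(A)(0).
$$
Consider the $\fk$-basic cochain of degree $8$
$$
z=\langle a,a\rangle\langle b,b\rangle-\langle a,b\rangle^2.
$$
By invariance of the form, each term of $dz$ contains three coordinates of $\theta$ or three coordinates of $\theta'$. So $dz=0$.

Restrict $z$ to $\fa(\h)$. The complex of $\fa(\h)$ relative to $\gl(2)\oplus\gl(2)\oplus\h$ splits according to the degree in $A$. The only generators of negative weight are the four odd coordinates of $\theta$ and $\theta'$, and $A(0)$ does not occur in relative cochains. So the summand of degree $4$ in $A$ is concentrated in cohomological degree $8$, and it contains no non-zero coboundaries. Expanding $a$ and $b$ in coordinates shows that the polynomials in $(a,b)\in\h\oplus\h$ of bidegree $(2,2)$ embed in this summand.

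The $\h$-component of the curvature is $-(a+b)$, and its other components do not involve $A$. So if the class of $z$ came from $R$, then on $\h\oplus\h$ the polynomial $z$ would be the part of bidegree $(2,2)$ of $g(a+b)$, for some quartic form $g$ on $\h$. Putting $b=a$ gives $6g(a)=0$, and so $z=0$ on $\h\oplus\h$. This contradicts the non-degeneracy of the form on $\h$.
\end{proof}

\end{document}
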